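\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gz}{\mathfrak z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Oc}{\mathcal O_c}
\newcommand{\Os}{\mathcal O_c^{\mathrm{sph}}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\He}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathsf M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
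\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{Microlocal KZ functors and Lusztig's braid group action.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty defined functors from category $\mathcal O$ for the rational Cherednik algebra of $S_n$ to representations of coloured braid groups, and found their dimensions on standard modules. We determine these functors on all modules and at every parameter. They are the weight spaces of a module for the $q$-Schur algebra, and their monodromy is Lusztig's braid group action, rescaled by an explicit character. This proves McGerty's conjecture. We also show that his range of parameters is exactly the range in which the functors add up to an equivalence. The definition and computation of the functors extend to all finite Coxeter groups.
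\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Category $\Oc$ for the rational Cherednik algebra of $S_n$ has an algebraic model and a geometric one. Rouquier \cite{R} used the KZ functor of \cite{GGOR} to identify it with the category of modules for the $q$-Schur algebra, where $q=e^{2\pi i c}$. Gan--Ginzburg \cite{GG} and Kashiwara--Rouquier \cite{KR} localize its spherical version $\Os$ to a Lagrangian subvariety of the Hilbert scheme, which has one component for each partition $\mu$ of $n$. By taking Morse local systems along these components, McGerty \cite{M} obtained functors $\KZ_\mu$ from $\Os$ to representations of coloured braid groups $\mathcal B_\mu$. For $c$ outside the set
\[
\mathscr Y=\{a/d:\ a<0,\ 2\leq d\leq n,\ \gcd(a,d)=1\}
\]
he proved that $\KZ_\mu$ takes the standard module labelled by $\lambda$ to a space whose dimension is the Kostka number $K_{\lambda\mu}$. He identified the monodromy only for $\mu=(1^n)$. In \cite[\S7.2]{M} he conjectured that $\KZ_\mu$ is always the $\mu$-weight space of the corresponding module for the $q$-Schur algebra, with $\mathcal B_\mu$ acting through Lusztig's operators.

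We prove this conjecture, and compute the functors at every parameter. The construction in \cite{M} involves a noncanonical twist by a character, which we fix by asking that the polynomial representation go to the trivial representation. We show that for every $c\in\C$ and $N\in\Os$, the spaces $\KZ_\mu(N)$, with $\mu$ running over compositions, are the weight spaces of a module for the $q$-Schur algebra. The $i$-th half-twist acts on the $\mu$-weight space by
\[
\sigma_i=(-1)^{\mu_{i+1}}v^{\mu_{i+1}(\mu_i+1)}\,T'_{i,-1},\qquad v=e^{\pi i c},
\]
where $T'_{i,-1}$ is Lusztig's operator (Theorem \ref{Lusztig}). If $c\notin\mathscr Y$, the resulting functor is an equivalence taking standard modules to Weyl modules. If $c\in\mathscr Y$ has denominator $d$, then $\KZ_\mu$ is exact precisely when all parts of $\mu$ are less than $d$, so the range cannot be enlarged (Theorem \ref{range}).

The main steps work for any finite Coxeter group $W$, with arbitrary parameters. We define a microlocal KZ functor for each stratum of $\gh/W$. We then show that it is computed by restricting a module to the stratum as a coherent sheaf, taking invariants for the stabilizer, and solving an explicit connection (Theorem \ref{formula}). Its monodromy factors through the endomorphism algebra of a permutation module for the Hecke algebra (Theorem \ref{Schur}). Complex reflection groups are not treated here.

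The Kostka multiplicities in type $A$ also follow from \cite{GS} and \cite{GGS}. The existence of an equivalence with the $q$-Schur algebra is due to Rouquier for $c\notin\frac12+\mathbb Z$; see \cite[\S9]{Lo2} for the general case. These results concern dimensions and categories, and do not determine the microlocal monodromy. Our proofs do not use them. We rely instead on the local systems of restriction functors of Bezrukavnikov and Etingof \cite{BE}. The idea of computing their monodromy inside the Hecke algebra appears in work of Losev and Shelley-Abrahamson \cite{LS}, where it is applied to finite-dimensional modules; see also \cite{W}. The relation between Lusztig's operators and cabled braids is a form of the quantum Howe duality used by Toledano Laredo \cite{TL}. A microlocal approach to Lusztig's operators in the different setting of factorizable sheaves is given in \cite{FS}.

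Section \ref{RCA} collects what we need about Cherednik algebras. In section \ref{Dmods} we define the functors on $\gh/W$ and compare them with those of \cite{M}, and in section \ref{Morse} we compute them. Section \ref{Hecke} expresses the monodromy in terms of the Hecke algebra. Section \ref{typeA} specializes to the symmetric group and proves the conjecture. The Appendix contains a convergence lemma.

\section{Rational Cherednik algebras and parabolic restriction.}
\label{RCA}

\subsection{}
\label{basics}
Let $W$ be a finite Coxeter group, acting by reflections on the complexification $\gh$ of a Euclidean space. We allow $\gh^W\neq0$. Let $R_+\subset\gh^*$ be the positive roots, and let $c$ be a $W$-invariant complex function on the roots. The rational Cherednik algebra $H$ is the subalgebra of $\D(\gh^\reg)\rtimes W$ generated by $\C[\gh]$, $W$ and the Dunkl operators
\[
y=\partial_y+\sum_{\alpha\in R_+}c_\alpha\frac{\alpha(y)}{\alpha}(s_\alpha-1),\qquad y\in\gh.
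\]
Take an orthonormal basis $\{y_i\}$ of $\gh$ with dual basis $\{x_i\}$, and put
\[
\mathbf L=\sum_i y_i^2,\qquad \eu=\sum_i x_iy_i+\sum_{\alpha\in R_+}c_\alpha(1-s_\alpha).
\]
Then $[\mathbf L,x_i]=2y_i$, and $\eu$ is the Euler vector field.

Category $\Oc$ consists of the finitely generated $H$-modules on which $\gh$ acts locally nilpotently. It is equivalent to the category of modules over a finite-dimensional algebra \cite{GGOR}. Its objects are finite over $\C[\gh]$, and are graded by the generalized eigenvalues of $\eu$, whose real parts are bounded below. We write $\Delta(\tau)=\C[\gh]\otimes\tau$ for the standard modules, $L(\tau)$ for their simple quotients, and $\Delta=\C[\gh]$ for the polynomial representation.

The anti-involution exchanging $x_i$ and $y_i$ makes the graded dual into a duality on $\Oc$. The dual $\nabla$ of $\Delta$ satisfies
\begin{equation}
\label{nabla}
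\Hom_H(M,\nabla)^*=(M/\gh^*M)^W.
\end{equation}
Call a module \emph{torsion} if it vanishes on $\gh^\reg$. Duality preserves Hilbert series and hence torsion modules, so $\nabla$ has no nonzero torsion quotient.

Let $e$ be the averaging idempotent of $W$, and put $A=eHe$. Let $\Os$ be the category of finitely generated $A$-modules on which $\C[\gh^*]^W_+$ acts locally nilpotently. The functor $M\mapsto eM$ presents $\Os$ as a Serre quotient of $\Oc$. Its left adjoint is
\[
N\mapsto\widetilde N=He\otimes_AN,
\]
and $e\widetilde N=N$. We do not assume that these functors are equivalences.

\subsection{}
\label{KZ}
On $\gh^\reg$, a module $M\in\Oc$ is an equivariant flat bundle. Its horizontal sections give a local system on $\gh^\reg/W$, whose stalk on the fundamental real chamber is $\KZ(M)$. We let the generator $T_s$ of the braid group $B_W$ act by transport along a clockwise half-turn about the wall of $s$. The action factors through the Hecke algebra $\He$ with relations
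\[
(T_s-1)(T_s+e^{2\pi i c_s})=0.
\]
Thus $\KZ(\Delta)$ is the trivial module $\C$, on which every $T_s$ acts by $1$. We use the following results of \cite[\S5]{GGOR}.
\begin{enumerate}
\item[(K1)] The functor $\KZ$ is represented by a projective object $P_\KZ$ with $\End(P_\KZ)^{\mathrm{op}}=\He$. In particular $\KZ(P_\KZ)=\He$ as a bimodule.
\item[(K2)] The objects which are both projective and injective are the direct summands of sums of copies of $P_\KZ$.
\item[(K3)] If $P$ is projective, then $\Hom(M,P)=\Hom_\He(\KZ(M),\KZ(P))$ for all $M$. In particular $\Oc$ is semisimple when $\He$ is.
\end{enumerate}

\subsection{}
\label{restriction}
Let $W'$ be a parabolic subgroup, with roots $R'$. Write $\gh=\gz\oplus\gh'$, where $\gz=\gh^{W'}$ and $\gh'=\gz^\perp$. A prime will indicate an object attached to $(W',\gh')$, as in $H'$, $A'$ or $\nabla'$. Let $\gz^\circ\subset\gz$ be the set of points with stabilizer exactly $W'$. The group $\Gamma=N_W(W')/W'$ acts freely on $\gz^\circ$, and the varieties $S=\gz^\circ/\Gamma$ are the \emph{strata} of $\gc=\gh/W$.

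Let $U$ be a small ball about $b\in\gz^\circ$. The algebra generated by $W$, the Dunkl operators and the holomorphic functions on $WU$ is a matrix algebra over the corresponding algebra for $(W',U)$. The Morita idempotent is the characteristic function of $U$. The two spherical subalgebras coincide as algebras of operators on $\mathscr O(WU)^W=\mathscr O(U)^{W'}$. This is \cite[Lemma 3.1, Theorem 3.2]{BE}. It is stated there for formal neighbourhoods, but the formulas only involve the functions $1/\alpha$ with $\alpha\notin R'$, which are holomorphic on $U$.

Consequently, for $M\in\Oc$, the analytic sheaf $M^\an$ is a module for $\D(\gz)\otimes H'$ near $\gz^\circ$. The Dunkl operator $y'$ for $W'$ attached to $y\in\gh$ acts on $m\in M$ by
\begin{equation}
\label{connection}
y'm=ym+\sum_{\alpha\in R_+\setminus R'}c_\alpha\frac{\alpha(y)}{\alpha}(1-s_\alpha)m.
\end{equation}
Let $\R(M)$ be the sheaf on $\gz^\circ$ consisting of the germs of $M^\an$ which are killed by $y'$ for all $y\in\gz$ and are finite under $\eu'$. It is $N_W(W')$-equivariant. The next lemma is proved in the Appendix.

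\begin{lemma}
\label{convergence}
The sheaf $\R(M)$ is locally constant, and its stalk at $b$ is the Bezrukavnikov--Etingof restriction $\Res_bM\in\Oc'$. Near $b$, multiplication gives an isomorphism $\mathscr O_\gh\otimes_{\C[\gh']}\Res_bM\cong M^\an$.
\end{lemma}

We need two further properties of restriction.
\begin{enumerate}
\item[(R1)] The functor $\Res_b$ is exact, has an exact two-sided adjoint $\Ind_b$, and commutes with duality \cite[\S3.5]{BE}, \cite{Sh}, \cite{Lo1}. Since $\Res_b\Delta=\Delta'$, it follows that $\Res_b\nabla\cong\nabla'$.
\item[(R2)] The Mackey formula holds \cite{LS}. For standard parabolic subgroups $W_J$ and $W_K$, the functor $\Res^W_{W_J}\Ind_{W_K}^W$ is a direct sum indexed by the minimal representatives $d$ of $W_J\backslash W/W_K$. The summand for $d$ restricts to $W_K\cap d^{-1}W_Jd$, conjugates by $d$, and induces to $W_J$.
\end{enumerate}

\section{Microlocal KZ functors on $\gh/W$.}
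\label{Dmods}

\subsection{}
The variety $\gc$ is an affine space, with homogeneous coordinates $p_1,\dots,p_r$. Write $\D=\D(\gc)$ and $\partial_i=\partial/\partial p_i$. The algebra $A$ acts on $e\Delta=\C[\gc]$ by differential operators, which gives a homomorphism $\rho\colon A\to\D$. With the notation $\delta^k=\prod_{\alpha\in R_+}\alpha^{k_\alpha}$, set
\[
\theta(a)=\delta^{-2c-1}\rho(a)\,\delta^{2c+1}.
\]
Let $D\mapsto D^t$ be transposition of operators on $\gc$. Let $*$ be the anti-involution of $H$ with $x^*=x$, $y^*=-y$ and $w^*=w^{-1}$.

\begin{lemma}
\label{transpose}
We have $\theta(a)^t=\rho(a^*)$. In particular $\theta$ is a homomorphism from $A$ to $\D$.
\end{lemma}
\begin{proof}
Let $\top$ denote transposition in $\D(\gh^\reg)\rtimes W$. Since $(s_\alpha-1)\alpha^{-1}=-\alpha^{-1}(s_\alpha+1)$, we have
\[
\delta^{2c}y^\top\delta^{-2c}=-\partial_y+\sum_{\alpha\in R_+} c_\alpha\frac{\alpha(y)}{\alpha}\bigl(2-(s_\alpha+1)\bigr)=-y.
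\]
Hence $\rho(a^*)=\delta^{2c}\rho(a)^\top\delta^{-2c}$. The Jacobian of $\gh\to\gc$ is a constant multiple of $\delta$, so $D^t=\delta^{-1}D^\top\delta$ for invariant $D$. The formula follows.
\end{proof}

\subsection{}
For $N\in\Os$ define
\[
\F(N)=\D\otimes_{A,\theta}N.
\]
It has the good filtration $F_k=\D_{\leq k}\cdot(1\otimes N)$. A $W$-invariant polynomial vector field on $\gh$ descends to $\gc$. Let $\Lambda\subset T^*\gc$ be the subscheme cut out by the symbols of all these vector fields.

\begin{lemma}
\label{log}
Every invariant vector field preserves each $F_k$, so $\gr\F(N)$ is a coherent sheaf on $\Lambda$. As a set, $\Lambda$ is the union of the conormal bundles of the strata. In particular $\F(N)$ is holonomic.
\end{lemma}
\begin{proof}
If $\eta=\sum g_i\partial_{y_i}$ is invariant, then $a=\sum g_iy_ie$ lies in $A$ and $\rho(a)=\eta$. Thus $\theta(a)-\eta\in\C[\gc]$, and $\eta$ preserves $F_0$. It preserves $F_k$ because $[\eta,\D_{\leq k}]\subset\D_{\leq k}$. By averaging, the values of the invariant vector fields at $b\in\gz^\circ$ span $\gz$. Their images therefore span the tangent space of the stratum, which gives the description of $\Lambda$.
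\end{proof}

\subsection{}
We normalize the de Rham functor $\DR$ and the vanishing cycle functor $\phi_f$ so that they produce perverse sheaves. In particular $\phi_0$ is the identity. For a stratum $S=\gz^\circ/\Gamma$, the map $\gz\times\gc'\to\gc$ is \'etale along $\gz^\circ\times\{0\}$. On $\gz\times\gc'$ there is the $\Gamma$-invariant function
\[
f(z,x')=\tfrac12(x',x'),\qquad z\in\gz,\ x'\in\gh'.
\]

\begin{definition}
Pull $\DR\F(N)$ back to a neighbourhood of $\gz^\circ$ in $\gz\times\gc'$, apply $\phi_f$, and restrict to $\gz^\circ$. Let $\Phi_S(N)$ be the cohomology sheaf in degree $-\dim S$, descended to $S$. Theorem \ref{formula} will show that this is a local system, of rank one when $N=e\Delta$. The \emph{microlocal KZ functor} of $S$ is
\[
\KZ_S(N)=\Phi_S(N)\otimes\Phi_S(e\Delta)^{-1}.
\]
\end{definition}

\subsection{}
\label{comparison}
Suppose in this subsection that $W=S_n$ and $\gh=\C^n$. The strata $S_\mu$ consist of the divisors on $\C$ with multiplicities $\mu$, and $\mathcal B_\mu=\pi_1(S_\mu)$. We recall the construction of \cite{M}.

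On $\mathfrak G=\mathfrak{gl}_n\times\C^n$ let $s(X,u)=\det(u,Xu,\dots,X^{n-1}u)$. Let $\mathcal L_c$ be the quotient of $\D_{\mathfrak G}$ by the left ideal generated by the operators $\xi-c\,\xi(s)/s$, where $\xi$ runs over the vector fields of the $\mathrm{GL}_n$-action. The deformed Harish-Chandra isomorphism \cite[Theorem 1.5]{GG} makes $A$ act on $\mathcal L_c$ on the right. It matches $\C[\gc]$ with the invariant functions, and $\mathbf Le$ with the Laplacian $\mathbf L_{\mathfrak g}$ of $\mathfrak{gl}_n$. One sets $\Loc(N)=\mathcal L_c\otimes_AN$.

The smooth part $\widetilde Z_\mu$ of the $\mu$-th component in the Hilbert scheme consists of the stable commuting triples $(X,Y,u)$, up to conjugacy, such that $X$ has spectrum in $S_\mu$ and $Y$ is regular nilpotent on each generalized eigenspace of $X$. It is an affine space bundle over $S_\mu$ \cite[\S4]{M}. The functor of \cite[\S5.3]{M} takes the Morse local system of $\Loc(N)$ on these triples, and twists it by a character so that it descends to $\widetilde Z_\mu$.\footnote{We use the description of the Morse local system by vanishing cycles, and only at points where $X$ is regular. Where $X$ is not regular, the projection to $\mathfrak G$ can drop rank, and one needs the twisted local systems of \cite[\S10]{K2}. The choice involved changes the result only by a character, which our normalization removes.}

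\begin{prop}
\label{same}
The functor attached to $\mu$ in \cite{M} is the tensor product of $\Phi_{S_\mu}$ with a character of $\mathcal B_\mu$. When it is normalized to take $e\Delta$ to the trivial representation, it is $\KZ_{S_\mu}$.
\end{prop}
\begin{proof}
Companion matrices identify $\{s\neq0\}$ with $\mathrm{GL}_n\times\gc$, and $s$ with the determinant. On this open set $\mathcal L_c=\mathscr O\det^c\boxtimes\,\D_\gc$, and an invariant operator $D$ acts on the right through the operator induced by $s^{-c}Ds^c$ on $\C[\gc]$. We claim that the resulting map $A\to\D$ is $\theta$.

For $g\in\C[\gc]$ we have
\[
s^{-c}\mathbf L_{\mathfrak g}(s^cg)=\mathbf L_{\mathfrak g}g+2c\,(\operatorname{grad}\log s,\operatorname{grad}g)+g\,s^{-c}\mathbf L_{\mathfrak g}(s^c).
\]
The coefficient of $g$ in the last term is regular on $\gc$ and has degree $-2$, so it vanishes. On diagonal matrices $s=\pm u_1\cdots u_n\delta$. The classical formula for the radial part of $\mathbf L_{\mathfrak g}$ now gives the operator
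\[
\sum_i\partial_{y_i}^2+2(c+1)\sum_{i<j}\frac{\partial_{y_i}-\partial_{y_j}}{x_i-x_j}.
\]
The operator $\rho(\mathbf Le)$ has the same form with coefficient $-2c$. Conjugation by $\delta^{2c+1}$ adds $2(2c+1)$ to this coefficient, and the term of order zero again vanishes by degree. So the two maps agree on $\C[\gc]$ and on $\mathbf Le$. After $\delta^2$ is inverted, these elements generate $A[\delta^{-2}]\cong\D(\gh^\reg/W)$. This proves the claim, and hence
\[
\Loc(N)|_{\{s\neq0\}}\cong\mathscr O\det\nolimits^c\boxtimes\,\F(N).
\]

At a companion matrix $X$ with spectrum in $S_\mu$, the differential of $f$ is the nilpotent part $Y$ of $X$, under the trace pairing. This matrix is regular on each generalized eigenspace of $X$. Thus $df$ gives a section of $\widetilde Z_\mu\to S_\mu$, which is a homotopy equivalence. Along this section the Morse local system of $\Loc(N)$ is given by the vanishing cycles of $f$, so it is $\Phi_{S_\mu}(N)$.
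\end{proof}

\section{Computation of the Morse local systems.}
\label{Morse}

\subsection{}
We begin with a stratum which is a point. Assume that $\gh^W=0$. Then $f=\frac12\sum x_i^2$ may be taken as the coordinate $p_1$. (There is nothing to prove if $\gh=0$.) Write $\xi_0=df(0)\in T_0^*\gc$. Fix $N\in\Os$ and put $\F=\F(N)$.

\begin{lemma}
\label{free}
The graph of $df$ meets $\Lambda$ only at $\xi_0$. Near $\xi_0$, the scheme $\Lambda$ equals $T_0^*\gc$, and $\gr\F$ is locally free on it.
\end{lemma}
\begin{proof}
The intersection of the graph with $\Lambda$ is defined by the functions $\eta(f)$, for $\eta$ invariant. Taking $\eta=\operatorname{grad}p_i$ gives $\eta(f)=(\deg p_i)p_i$. So the intersection is the reduced point $\xi_0$. The graph is cut out by $r$ equations, so the maximal ideal of $\mathscr O_{\Lambda,\xi_0}$ has $r$ generators. Since $\Lambda$ contains the $r$-dimensional space $T_0^*\gc$, it is smooth at $\xi_0$ and equal to that space nearby.

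By Lemma \ref{log}, each invariant $\eta$ acts on every $F_k/F_{k-1}$. This action on $\gr\F$ satisfies the Leibniz rule for the Hamiltonian vector field of the symbol of $\eta$. Near $\xi_0$ these symbols generate the ideal of a smooth Lagrangian, so their Hamiltonian fields span its tangent bundle. Hence $\gr\F$ admits a connection near $\xi_0$. A coherent sheaf with a connection on a smooth complex variety is locally free.
\end{proof}

\begin{lemma}
\label{multiplicity}
The multiplicity $m$ of $T_0^*\gc$ in the characteristic cycle of $\F$ equals $\dim(\widetilde N/\gh^*\widetilde N)^W$.
\end{lemma}
\begin{proof}
Put $f_i=\partial_if$, so that $f_1=1$ and $f_i=0$ for $i>1$. On the Rees module $\F_\hbar=\bigoplus_k\hbar^kF_k$ consider the commuting operators $\zeta_i=\hbar\partial_i-f_i$, and set
\[
K=\F_\hbar\Big/\sum_i\zeta_i\F_\hbar.
\]
Modulo $\hbar$ the $\zeta_i$ are the equations of the graph of $df$. By Lemma \ref{free}, their Koszul homology on $\gr\F$ has dimension $m$ in degree zero and vanishes in positive degrees. The long exact sequence for multiplication by $\hbar$ shows that $\hbar$ is injective on $K$ and that $\dim K/\hbar K=m$.

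Grade $\F_\hbar$ by the Euler grading together with $\deg\hbar=2$. Each $\zeta_i$ is homogeneous, because $\deg p_1=2$. Since $\F_\hbar=\C[\hbar,\zeta_1,\dots,\zeta_r]F_0$, the space $K$ is spanned by $F_0$ over $\C[\hbar]$, so its degrees have real parts bounded below. By the graded Nakayama lemma, $K$ is a free $\C[\hbar]$-module of rank $m$. Setting $\hbar=1$ gives
\begin{equation}
\label{mformula}
m=\dim\Bigl(\D\Big/\sum_i(\partial_i-f_i)\D\Bigr)\otimes_AN.
\end{equation}

Let $G=\exp(-f)$. The right $\D$-module in (\ref{mformula}) is $\C[\gc]G$, with $g\cdot D=D^tg$. Make $Q=\C[\gh]G$ a right $H$-module by $g\cdot h=h^*g$. Lemma \ref{transpose} says that $\C[\gc]G=Qe$ as right $A$-modules. The vector $G$ is fixed by $W$ and killed on the right by every $x_i-y_i$. By the PBW theorem these are defining relations for $Q$. Therefore
\[
Qe\otimes_AN=Q\otimes_H\widetilde N=\Bigl(\widetilde N\Big/\sum_i(x_i-y_i)\widetilde N\Bigr)^W.
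\]
Finally, $\mathbf L$ is locally nilpotent on $\widetilde N$. The automorphism $\exp(-\mathbf L/2)$ of $\widetilde N$ commutes with $W$ and conjugates $x_i$ to $x_i-y_i$. It identifies $(\widetilde N/\gh^*\widetilde N)^W$ with the last space.
\end{proof}

\begin{prop}
\label{origin}
On $\Os$ there is an isomorphism of functors
\[
\Phi_{\{0\}}(N)\cong\Hom_A(N,e\nabla)^*=(\widetilde N/\gh^*\widetilde N)^W,
\]
and every endomorphism of this functor is a scalar.
\end{prop}
\begin{proof}
The equality is (\ref{nabla}) together with adjunction. By Lemma \ref{free}, the perverse sheaf $\phi_f\DR\F(N)$ is supported at $0$. Since $\phi_f\DR$ is exact and $\F$ is right exact, $\Phi_{\{0\}}$ is right exact. As $\Os$ is the module category of a finite-dimensional algebra, we have $\Phi_{\{0\}}=\Hom(-,I)^*$ for some $I\in\Os$.

The graph of $df$ meets $\Lambda$ transversally at a smooth point. In this situation the index theorem for holonomic modules \cite{K1} says that the dimension of the vanishing cycles is the multiplicity of the component through that point. Lemma \ref{multiplicity} now gives
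\[
\dim\Hom(N,I)=\dim\Hom(N,e\nabla)\quad\text{for all }N\in\Os.
\]
By a theorem of Auslander (see \cite{B}), these dimensions determine a module over a finite-dimensional algebra up to isomorphism. Hence $I\cong e\nabla$.

The module $e\nabla$ is dual to $e\Delta$, which is generated by its one-dimensional component of degree zero. Thus $\End_A(e\nabla)=\C$.
\end{proof}

\subsection{}
We return to an arbitrary stratum $S=\gz^\circ/\Gamma$. For $M\in\Oc$, restrict $M$ to $\gz^\circ$ as a coherent sheaf and take $W'$-invariants. By Lemma \ref{convergence} this is a vector bundle, on which the operators (\ref{connection}) with $y\in\gz$ define a flat $\Gamma$-equivariant connection. Let $\Psi_S(M)$ be its local system of horizontal sections, descended to $S$. Thus, on $\gz^\circ$,
\begin{equation}
\label{Psi}
\Psi_S(M)=\bigl(\R(M)/\gh'^*\R(M)\bigr)^{W'}=\Hom_{H'}(\R(M),\nabla')^*.
\end{equation}
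Note that $\Psi_S(\Delta)$ is the constant sheaf $\C$.

\begin{Theorem}
\label{formula}
For every finite Coxeter group, every $c$ and every stratum $S$, the sheaf $\Phi_S(N)$ is a local system, $\Phi_S(e\Delta)$ has rank one, and
\[
\KZ_S(N)\cong\Psi_S(\widetilde N)
\]
naturally in $N\in\Os$. For $M\in\Oc$, the stalk of $\KZ_S(eM)$ at $b$ is naturally $\Hom_{A'}(e'\Res_bM,e'\nabla')^*$.
\end{Theorem}
\begin{proof}
Work near $\gz^\circ$ in $\gz\times\gc'$. By \S\ref{restriction}, the algebras $\rho(A)$ and $\D(\gz)\otimes\rho'(A')$ generate the same sheaf of analytic differential operators. By Lemma \ref{convergence}, $(eM)^\an=\mathscr O\otimes_{\C[\gc']}e'\R(M)$ as a module for this sheaf. The maps $\theta$ and $\theta'$ differ by conjugation by
\[
\prod_{\alpha\in R_+\setminus R'}\alpha^{2c_\alpha+1},
\]
which is locally a holomorphic unit on $\gz\times\gc'$ and has $\Gamma$-invariant logarithmic derivative. So, up to tensoring with a fixed rank one connection, $\F(eM)^\an$ is locally the analytification of $\mathscr O_\gz\boxtimes\F'(e'\R(M)_b)$. These identifications are canonical, so they glue and are $\Gamma$-equivariant. Since $f$ depends only on the second factor, we obtain
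\begin{equation}
\label{local}
\Phi_S(eM)\cong\mathcal K\otimes\Phi'_{\{0\}}\bigl(e'\R(M)\bigr).
\end{equation}
Here $\mathcal K$ is a rank one local system independent of $M$, and $\Phi'_{\{0\}}$ is applied to the stalks of the locally constant sheaf $e'\R(M)$.

The group $\Gamma$ acts on $A'$, $\gc'$ and $e'\nabla'$, compatibly with $\theta'$ and $f$. So both $\Phi'_{\{0\}}$ and $\Hom_{A'}(-,e'\nabla')^*$ are $\Gamma$-equivariant functors. By Proposition \ref{origin}, the morphisms between them form a line spanned by an isomorphism, and $\Gamma$ acts on this line by a character. Absorbing the character into $\mathcal K$, we rewrite (\ref{local}) as
\[
\Phi_S(eM)\cong\mathcal K\otimes\Hom_{A'}(e'\R(M),e'\nabla')^*.
\]

Take $M=\Delta$, for which $\R(M)$ is the constant sheaf $\Delta'$. A map $e'\Delta'\to e'\nabla'$ is determined by the image of $1$, which lies in the one-dimensional component of degree zero. Hence $\Hom_{A'}(e'\Delta',e'\nabla')$ is spanned by the canonical map, which is $\Gamma$-invariant. Thus $\mathcal K\cong\Phi_S(e\Delta)$, and
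\[
\KZ_S(eM)\cong\Hom_{A'}(e'\R(M),e'\nabla')^*.
\]

Now take $M=\widetilde N$, so that $He\otimes_AeM\to M$ is an isomorphism. Under the Morita equivalence of \S\ref{restriction}, its germ at $b$ is obtained by extension of scalars from
\[
H'e'\otimes_{A'}e'\Res_bM\to\Res_bM.
\]
Extension to germs at the origin is exact and faithful on finitely generated graded $\C[\gh']$-modules, so this map is also an isomorphism. Adjunction and (\ref{Psi}) finish the proof.
\end{proof}

\begin{cor}
\label{exact}
Suppose that $\operatorname{Re}c_\alpha\geq0$ for all $\alpha\in R'$, or that $\Oc'$ is semisimple. Then $\Psi_S$ is exact, and $\KZ_S(eM)\cong\Psi_S(M)$ for all $M\in\Oc$. In particular $\KZ_S(e\Delta(\tau))$ has rank $\dim\tau^{W'}$.
\end{cor}
\begin{proof}
Exactness is clear in the semisimple case. In the other case, $\eu'$ acts on the lowest component of a simple module by $\sum c_\alpha(1-s_\alpha)$, a scalar with nonnegative real part. So for $M'\in\Oc'$, the subspace $\gh'^*M'$ vanishes in degree zero. On the other hand $\eu'$ acts by zero on $(M'/\gh'^*M')^{W'}$. This space is therefore the degree zero part of $e'M'$, which is exact in $M'$.

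If $eM=0$ then $e'\R(M)=0$, and so $\Psi_S(M)=0$. The kernel and cokernel of $\widetilde{eM}\to M$ are killed by $e$, so $\Psi_S$ takes this map to an isomorphism. The fibre of $\Delta(\tau)$ at $b$ is $\tau$, which gives the rank.
\end{proof}

\section{Factorization through Schur algebras.}
\label{Hecke}

\subsection{}
For a set $J$ of simple reflections, let $C_J$ be the face of the closed fundamental chamber with stabilizer $W_J$. It is convex, so it can serve as a base point for its stratum. We write $\Psi_J$, $\KZ_J$ and $\Res_J$ for the stalks there. We write $\nabla_J$ for the module $\nabla'$ of $W_J$, and $\He_J\subset\He$ for its Hecke algebra.

Let $\gamma$ be a path in a stratum $S$ from $C_J$ to $C_K$. Push $\gamma$ slightly off $S$ to a path in $\gh^\reg/W$ which begins and ends in the open chamber, and let $\widetilde\gamma\in B_W$ be its class. The choice of push-off will not matter.

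\begin{lemma}
\label{generic}
The restrictions of $\nabla'$ and $\Delta'$ to $\gh'^\reg$ are isomorphic, compatibly with the actions of $H'$ and $N_W(W')$.
\end{lemma}
\begin{proof}
Consider the category of objects of $\Oc'$ with a compatible action of $N_W(W')$ extending that of $W'$. Its simple objects are distinguished by their lowest components, so their graded characters are linearly independent. The modules $\Delta'$ and $\nabla'$ have the same graded character, and hence the same composition factors. They have generic rank one, so exactly one factor is not torsion. Both restrictions are isomorphic to the restriction of that factor.
\end{proof}

\begin{prop}
\label{can}
There are natural maps
\[
\C\otimes_{\He_J}\KZ(M)\to\Psi_J(M),\qquad M\in\Oc,
\]
which intertwine $1\otimes m\mapsto1\otimes\widetilde\gamma m$ with transport along $\gamma$. They are isomorphisms for $M=P_\KZ$.
\end{prop}
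\begin{proof}
For each stratum fix an isomorphism as in Lemma \ref{generic}. Let $\varphi\colon\Res_bM\to\nabla'$ be a homomorphism. By Lemma \ref{convergence}, it extends to a map $M^\an\to\mathscr O$ on $U\cap\gh^\reg$, where $U$ is a small ball about $b$. This map commutes with $W'$ and its Dunkl operators. It is therefore an invariant horizontal section of the bundle dual to $M$. Writing $j\colon\gh^\reg/W\to\gc$ for the inclusion, we obtain a morphism of local systems
\[
\Psi_S(M)^*\to\bigl(j_*\KZ(M)^*\bigr)\big|_S.
\]
The stalk of the target on $C_J$ is $\Hom_{\He_J}(\KZ(M),\C)$. Continuing a germ along $\gamma$ is the same as continuing the corresponding section along $\widetilde\gamma$. Dualizing gives the required maps.

On stalks, the morphism is the map
\[
\Hom(\Res_JM,\nabla_J)\to\Hom_{\He_J}(\KZ'(\Res_JM),\KZ'(\nabla_J))
\]
induced by $\KZ'$. By (K2) and (R1), $\Res_JP_\KZ$ is projective and injective, so it is a summand of a sum of copies of $P'_\KZ$. For such a module the map is an isomorphism by (K1).
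\end{proof}

\subsection{}
Let $\M^J=\C\otimes_{\He_J}\He$ be the right permutation module. Proposition \ref{can} identifies it with $\Psi_J(P_\KZ)$.

\begin{Theorem}
\label{Schur}
For every finite Coxeter group and every $c$, evaluation at $P_\KZ$ is an isomorphism
\[
\Hom(\Psi_J,\Psi_K)\cong\Hom_\He(\M^J,\M^K).
\]
It takes transport along $\gamma$ to the map $1\otimes h\mapsto1\otimes\widetilde\gamma h$. In particular, for every $N\in\Os$, the monodromy on $\KZ_J(N)$ factors through $\End_\He(\M^J)$.
\end{Theorem}
\begin{proof}
Put $I_J=\Ind_{W_J}^W\nabla_J$. By (\ref{Psi}) we have $\Psi_J=\Hom(-,I_J)^*$, so a morphism $\Psi_J\to\Psi_K$ is the same as a map $g\colon I_K\to I_J$. If the morphism vanishes on $P_\KZ$, then $\KZ(g)=0$, and the image $T$ of $g$ is torsion. Then $\Res_KT$ is torsion as well. By (R1) and \S\ref{basics},
\[
\Hom(I_K,T)=\Hom(\nabla_K,\Res_KT)=0.
\]
Hence $g=0$, and evaluation is injective.

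For a double coset representative $d$, write $W_{J(d)}=W_J\cap dW_Kd^{-1}$. By (R1) and (R2),
\[
\begin{split}
\Hom(I_K,I_J)&=\Hom(\Res_JI_K,\nabla_J)\\
&\cong\bigoplus_d\Hom\bigl(\Ind_{W_{J(d)}}^{W_J}\nabla_{J(d)},\nabla_J\bigr)\cong\bigoplus_d\End(\nabla_{J(d)}).
\end{split}
\]
This space has dimension $|W_J\backslash W/W_K|$. The Mackey formula and Frobenius reciprocity for Hecke algebras give the same dimension for $\Hom_\He(\M^J,\M^K)$, so evaluation is bijective. The remaining statements follow from Proposition \ref{can} and Theorem \ref{formula}.
\end{proof}

\section{Lusztig's braid group action.}
\label{typeA}

\subsection{}
From now on $W=S_n$, $\gh=\C^n$, $v=e^{\pi ic}$ and $q=v^2$. Let $\mathbf U$ be the divided power form of quantum $\mathfrak{gl}_n$, specialized at $v$. We use the coproduct of \cite{Lu}:
\[
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i.
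\]
The vector representation $V$ has basis $\ep_1,\dots,\ep_n$, with $E_i\ep_{i+1}=\ep_i$ and $F_i\ep_i=\ep_{i+1}$. We omit tensor signs between basis vectors. The algebra $\He$ acts on $V^{\otimes n}$ on the right, commuting with $\mathbf U$. A generator $T$ acts on two adjacent factors by
\begin{equation}
\label{Rmatrix}
(\ep_i\ep_j)T=\begin{cases}
\ep_i\ep_j,& i=j,\\
v\,\ep_j\ep_i,& i<j,\\
v\,\ep_j\ep_i+(1-q)\ep_i\ep_j,& i>j.
\end{cases}
\end{equation}
The $q$-Schur algebra is $\mathcal S=\End_\He(V^{\otimes n})$, and its modules are the polynomial $\mathbf U$-modules of degree $n$.

The weights are the compositions $\mu=(\mu_1,\dots,\mu_n)$ of $n$, with zero parts allowed. We use $\mu$ as an index in place of the set of simple reflections of the Young subgroup $W_\mu$. Put $\ep_\mu=\ep_1^{\mu_1}\cdots\ep_n^{\mu_n}$. The map $1\otimes h\mapsto\ep_\mu h$ identifies $\M^\mu$ with the $\mu$-weight space of $V^{\otimes n}$ \cite{DJ}.

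Lusztig's operator is given on the $\mu$-weight space of a module by \cite[5.2.1]{Lu}
\[
T'_{i,-1}=\sum_{k-l+m=\mu_i-\mu_{i+1}}(-1)^lv^{km-l}F_i^{(k)}E_i^{(l)}F_i^{(m)}.
\]
On $\mathcal S$-modules it is therefore the action of a fixed element of $\mathcal S$.

\begin{lemma}
\label{swap}
Let $a=\mu_i$ and $b=\mu_{i+1}$. Let $\ep_\mu^\flat$ be obtained from $\ep_\mu$ by replacing $\ep_i^a\ep_{i+1}^b$ with $\ep_{i+1}^a\ep_i^b$. Then $T'_{i,-1}\ep_\mu=(-v)^{-b}\ep_\mu^\flat$.
\end{lemma}
\begin{proof}
We may take $v$ to be an indeterminate. The other tensor factors span trivial modules for the $i$-th quantum $\mathfrak{sl}_2$, so we may ignore them. The inverse of $T'_{i,-1}$ is $T''_{i,1}$ \cite[5.2.3]{Lu}. On a tensor product, \cite[5.3.4]{Lu} gives $T''_{i,1}\circ\Theta=T''_{i,1}\otimes T''_{i,1}$, where $\Theta-1$ is a linear combination of the $F_i^{(k)}\otimes E_i^{(k)}$ with $k>0$. Thus $\Theta$ fixes $\ep_{i+1}^a\otimes\ep_i^b$. By \cite[5.2.2]{Lu},
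\[
T''_{i,1}\ep_{i+1}^a=\ep_i^a,\qquad T''_{i,1}\ep_i^b=(-v)^b\ep_{i+1}^b.
\]
Hence $T''_{i,1}\ep^\flat_\mu=(-v)^b\ep_\mu$.
\end{proof}

\subsection{}
Choose real points $z_1>\dots>z_n$. The divisor $\sum_k\mu_k[z_k]$ lies on the face $C_\mu$. Exchanging $z_i$ and $z_{i+1}$ by a clockwise half-turn moves it within its stratum to $C_{s_i\mu}$. Let
\[
\sigma_i\colon\KZ_\mu(N)\to\KZ_{s_i\mu}(N)
\]
be transport along this path. These operators define an action of the braid group on
\[
\mathbb E(N)=\bigoplus_\mu\KZ_\mu(N).
\]
If $\mu$ is a partition with $k$ nonzero parts, then $\mathcal B_\mu$ is the stabilizer of $\mu$ in the braid group on the first $k$ strands. By Proposition \ref{same}, its action on $\KZ_\mu(N)$ is McGerty's representation, with our normalization.

\begin{Theorem}
\label{Lusztig}
For every $c\in\C$ and $N\in\Os$, the space $\mathbb E(N)$ is naturally an $\mathcal S$-module whose $\mu$-weight space is $\KZ_\mu(N)$. On this weight space
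\begin{equation}
\label{main}
\sigma_i=(-1)^{\mu_{i+1}}v^{\mu_{i+1}(\mu_i+1)}\,T'_{i,-1}.
\end{equation}
\end{Theorem}
\begin{proof}
Let $\Psi=\bigoplus_\mu\Psi_\mu$, so that $\mathbb E(N)=\Psi(\widetilde N)$ by Theorem \ref{formula}. We have $\Psi(P_\KZ)=V^{\otimes n}$, and Theorem \ref{Schur} gives $\End(\Psi)=\mathcal S$. This is the module structure.

Both sides of (\ref{main}) are given by elements of $\mathcal S$, so it suffices to compare them on the generator $\ep_\mu$ of $\M^\mu$. Put $a=\mu_i$ and $b=\mu_{i+1}$. Push the path defining $\sigma_i$ off its stratum by replacing each $z_k$ with $\mu_k$ nearby points on a horizontal segment. In the resulting braid, each of $a$ parallel strands crosses each of $b$ parallel strands once, clockwise. Its image in $\He$ is $T_w$, where $w$ is the permutation of length $ab$ which moves the block of size $a$ past the block of size $b$.

By Theorem \ref{Schur}, $\sigma_i\ep_\mu=\ep_{s_i\mu}T_w$. Each of the $ab$ factors of $T_w$ exchanges an increasing pair $\ep_i\ep_{i+1}$. So (\ref{Rmatrix}) and Lemma \ref{swap} give
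\[
\sigma_i\ep_\mu=v^{ab}\ep_\mu^\flat=(-1)^bv^{ab+b}\,T'_{i,-1}\ep_\mu.\qedhere
\]
\end{proof}

\begin{remark}
The scalars in (\ref{main}) define a character of $\mathcal B_\mu$. It is the character which makes Lusztig's action trivial on the weight spaces of the Weyl module of highest weight $(n)$. Such a correction is already needed for the original KZ functor: the polynomial representation has trivial monodromy, while $T'_{i,-1}$ acts on the $(1^n)$-weight space of that Weyl module by $-q^{-1}$.
\end{remark}

\subsection{}
It remains to decide when $\mathbb E$ is an equivalence. We label the irreducible representations of $S_n$ by partitions, with $(n)$ for the trivial one.

\begin{Theorem}
\label{range}
\begin{enumerate}
\item If $c\notin\mathscr Y$, then $M\mapsto eM$ and $\mathbb E$ are equivalences
\[
\Oc\to\Os\to\mathcal S\text{-}\mathrm{mod}.
\]
Their composite takes $\Delta(\lambda)$ to the Weyl module of highest weight $\lambda$, and identifies $\KZ$ with the Schur functor.
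\item If $c\in\mathscr Y$ has denominator $d$, then $\KZ_\mu$ is exact if and only if every part of $\mu$ is less than $d$. In particular $\mathbb E$ is not an equivalence.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Either $\operatorname{Re}c\geq0$, or all the algebras $\He_\mu$ are semisimple. By (K3) and Corollary \ref{exact}, the functor $\Psi$ is exact and $\mathbb E(eM)=\Psi(M)$. Young's rule gives $\dim\Psi_\mu(\Delta(\lambda))=K_{\lambda\mu}$.

For partitions $\lambda$ and $\mu$, let $C_{\lambda\mu}=\dim\Psi_\mu(L(\lambda))$. Since $C_{\lambda\mu}\leq K_{\lambda\mu}$, the matrix $C$ is triangular, with diagonal entries at most $1$. The unitriangular Kostka matrix is the product of the decomposition matrix with $C$. Hence $C_{\lambda\lambda}=1$ for all $\lambda$.

So $\Psi$ is exact and faithful, and is therefore an equivalence from $\Oc$ to modules over $\End(\Psi)=\mathcal S$. As $\Psi$ factors through $M\mapsto eM$, this quotient functor kills no nonzero module, and is an equivalence too.

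The module $\Psi(\Delta(\lambda))$ has a simple head in which the weight $\lambda$ occurs, and all its weights are dominated by $\lambda$. It is therefore generated by a highest weight vector of weight $\lambda$, so it is a quotient of the Weyl module. The two have the same character, so they are isomorphic. Finally $\Psi_{(1^n)}=\KZ$, compatibly with the action of $\He=\End_\He(\M^{(1^n)})$, by Theorem \ref{Schur}.

(2) Take $W'=W_\mu$. By Theorem \ref{formula},
\[
\KZ_\mu(eM)=\Hom_{A'}(e'\Res_\mu M,e'\nabla')^*.
\]
The functor $M\mapsto e'\Res_\mu M$ is exact and vanishes when $eM=0$, so it is exact as a functor of $eM$. If all parts of $\mu$ are less than $d$, then $\He_\mu$ is semisimple. So are $\Oc'$ and its spherical quotient, and $\KZ_\mu$ is exact.

Conversely, suppose that $\KZ_\mu$ is exact. Since $c<0$, the lowest component of every simple module has nonpositive degree. Hence $\Delta$ and $\Delta'$ are simple, and $\Delta'\cong\nabla'$. The trivial module embeds in $\He$, so (K3) provides an embedding $\Delta\to P_\KZ$. By exactness, the isomorphism $e'\Delta'\to e'\nabla'$ extends to $e'\Res_\mu P_\KZ$. Thus $e'\Delta'$ is a direct summand of $e'\Res_\mu P_\KZ$.

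Restricting to $\gh'^\reg/W'$ and taking monodromy, we find that the trivial $\He_\mu$-module is a summand of the free $\He_\mu$-module $\He$. It is then projective, which requires $\sum_{w\in W_\mu}q^{-\ell(w)}\neq0$. As $q$ is a primitive $d$-th root of unity, every part of $\mu$ is less than $d$.
\end{proof}

\begin{remark}
The Schur functor is fully faithful on projective modules. So, up to isomorphism, there is only one equivalence $\Oc\to\mathcal S\text{-}\mathrm{mod}$ which identifies it with $\KZ$. The equivalence in (1) is therefore Rouquier's, written in our conventions for $\He$. Theorems \ref{Lusztig} and \ref{range}(1) thus establish the conjecture of \cite[\S7.2]{M} for all $c\notin\mathscr Y$, including the positive half-integers.
\end{remark}

\section{Appendix}

\subsection{Convergence of the restriction functor}
We prove Lemma \ref{convergence}. Let $\eu_b$ be the Euler element of $\D(\gz)\otimes H'$ centred at $b$. By definition, $\Res_bM$ consists of the formal sections of $M$ at $b$ which are finite under $\eu_b$ and are killed by $y'$ for $y\in\gz$. On sections killed by these $y'$, the operators $\eu_b$ and $\eu'$ agree. By \cite[Theorems 2.3 and 3.2]{BE}, the completion of $M$ at $b$ is obtained from $\Res_bM$ by extension of scalars.

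We first show that the elements of $\Res_bM$ converge. Since $\Res_b$ is exact, we may assume that $M$ is projective. It then has a standard filtration, so it is free over $\C[\gh]$. In a basis, $\eu_b$ is the sum of the Euler field $E$ centred at $b$ and a holomorphic matrix. Each element of $\Res_bM$ is killed by a product of operators $\eu_b-t$ with $t\in\C$. It therefore suffices to show that a formal solution $m$ of
\[
(E+B)m=g
\]
converges, whenever the matrix $B$ and the vector $g$ are holomorphic at $b$.

The homogeneous components satisfy
\[
(k+B_0)m_k=g_k-\sum_{l\geq1}B_lm_{k-l}.
\]
Take supremum norms on a ball so small that $\sum_{l\geq1}\|B_l\|\leq1$ and the $\|g_k\|$ are bounded by a constant $\beta$. For large $k$ we have $\|(k+B_0)^{-1}\|\leq\frac12$, and so
\[
\|m_k\|\leq\tfrac12\Bigl(\beta+\max_{l<k}\|m_l\|\Bigr).
\]
The $\|m_k\|$ are therefore bounded, and $m$ converges inside the ball. Thus $\R(M)_b=\Res_bM$.

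For arbitrary $M$, finitely many generators of $\Res_bM$ over $\C[\gh']$ converge on a common ball. They define a map of coherent sheaves
\[
\mathscr O_\gh\otimes_{\C[\gh']}\Res_bM\to M^\an
\]
which commutes with $\D(\gz)\otimes H'$. It is an isomorphism on completions at $b$, and hence on a neighbourhood of $b$. At any point of $\gz$, the germs of the source which are constant along $\gz$ and finite under $\eu'$ are exactly the elements of $\Res_bM$, again by \cite[Theorem 2.3]{BE}. So $\R(M)$ is constant near $b$. \qed

\end{document}
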